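\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\I}{\mathbb I}
\newcommand{\HH}{\mathcal H}
\newcommand{\OO}{\mathcal O}
\newcommand{\M}{\mathsf M}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dist}{\operatorname{dist}}

\title[Power densities and measurable conductivities]{Power densities determine generic bounded measurable anisotropic conductivities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the recovery of a conductivity tensor from power densities in dimension $n\ge3$, assuming only that the tensor is bounded, measurable and uniformly elliptic. We give $n+3$ polynomial boundary conditions (five if $n=3$) that work for a generic medium. For every $\gamma$ and all but countably many $s>0$, no other bounded measurable tensor has the same power densities as $\gamma+s\I$. The reconstruction is explicit and the linearized problem is injective.

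The proof does not use unique continuation, which is false in this class. It rests on a regularity theorem for measurable coefficients: a ratio of two Jacobians of solutions is approximately differentiable almost everywhere, and its derivative depends meromorphically on the coefficients.
\end{abstract}

\maketitle

\section{Introduction}

Acousto-electric imaging perturbs a conducting body with ultrasound in order to measure the electrical power dissipated at interior points. The potentials solve
\begin{equation}\label{eq:cond}
\nabla\cdot(\gamma\nabla u)=0\quad\text{in }X,\qquad u|_{\partial X}=g,
\end{equation}
and the data are the power densities $\nabla u\cdot\gamma\nabla v$ of pairs of solutions. One would like to fix a few boundary conditions in advance and recover the tensor $\gamma$, which in a composite or in tissue has no reason to be continuous.

Scalar conductivities were reconstructed in \cite{CFGK,BBMT}. Monard and Bal \cite{MB} treated tensors in dimension $n\ge3$, and Monard and Rim \cite{MR} implemented the method in dimension three. Bal, Guo and Monard \cite{BGM} analyzed the linearized problem and identified the two objects on which the inversion depends. The first is the Jacobian of $n$ solutions. The second is a matrix $Z$ whose columns are gradients of ratios of Jacobians. Assuming that both are nondegenerate, they inverted the linearization up to a finite-dimensional kernel.

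This theory has two limitations. First, $Z$ contains second derivatives of solutions, and the results for tensors in dimension $n\ge3$ in the literature known to us require at least Lipschitz coefficients. Second, nondegeneracy has to be arranged. In the plane, suitable boundary conditions give a Jacobian that is nonzero almost everywhere for every measurable tensor \cite{AN}. In higher dimensions Jacobians change sign \cite{BMN}, and prescribed boundary conditions cannot prevent critical points \cite{ABD}. The usual remedy is Runge approximation, with boundary conditions adapted to $\gamma$ \cite{MB} or drawn at random \cite{A22}. That remedy depends on unique continuation, which already fails for H\"older tensors \cite{Mi,Ma}. For comparison, boundary measurements alone have recently been shown not to determine bounded measurable conductivities in dimension three \cite{OAI}.

We remove the first limitation completely. The matrix $Z$ exists almost everywhere on the set where the Jacobian is nonzero, for every bounded measurable $\gamma$, and it satisfies the same identities as in the smooth case. We then remove the second limitation for all but countably many conductivities on each ray $\{\gamma+s\I: s>0\}$, using fixed polynomial boundary conditions. The outcome is a global uniqueness theorem for the nonlinear problem, with no assumption of smoothness or smallness.

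\section{Statement of the main results}

Let $n\ge3$, and let $X\subset\R^n$ be a bounded Lipschitz domain such that $\R^n\setminus\overline X$ is connected. Write $\I$ for the identity matrix and $A:B=\sum_{i,j}A_{ij}B_{ij}$. Let $\Sigma_\Lambda$ be the set of measurable real symmetric matrix fields on $X$ with $\Lambda^{-1}\I\le\gamma\le\Lambda\I$ a.e., and let $\Sigma=\bigcup_{\Lambda\ge1}\Sigma_\Lambda$.

Given $g_1,\dots,g_{n+l}\in H^{1/2}(\partial X)$, let $u_1,\dots,u_{n+l}$ be the solutions of \eqref{eq:cond}. The data are
\[
\HH(\gamma)=\{H_{ij}:\ 1\le i\le n,\ 1\le j\le n+l\},\qquad H_{ij}=\nabla u_i\cdot\gamma\nabla u_j\in L^1(X).
\]
For a bounded symmetric matrix field $\gamma_1$, we write $d\HH_\gamma(\gamma_1)=\partial_t\HH(\gamma+t\gamma_1)|_{t=0}$. These are the linearized power densities of \cite{BGM}.

For the main theorem, take $l=2$ if $n=3$ and $l=3$ if $n\ge4$, and set
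\begin{equation}\label{eq:bc}
g_i=x_i\quad(1\le i\le n),\qquad g_{n+k}=\tfrac12\,x\cdot Q_kx\quad(1\le k\le l),
\end{equation}
where the $Q_k$ are the traceless symmetric matrices given by
\begin{gather*}
Q_1=\diag(1,\dots,1,1-n),\qquad Q_2=\diag\big(1,2,\dots,n-2,-\tbinom{n-1}{2},0\big),\\
\tfrac12\,x\cdot Q_3x=x_1x_2+x_2x_3+\dots+x_{n-1}x_n .
\end{gather*}
We call $\gamma\in\Sigma$ \emph{identifiable} if $\tilde\gamma\in\Sigma$ and $\HH(\tilde\gamma)=\HH(\gamma)$ imply $\tilde\gamma=\gamma$ a.e.

\begin{theorem}\label{thm:main}
Take the boundary conditions \eqref{eq:bc}.
\begin{itemize}
\item[(i)] For every $\gamma\in\Sigma$ and all but countably many $s>0$, the conductivity $\gamma+s\I$ is identifiable and $d\HH_{\gamma+s\I}$ is injective.
\item[(ii)] The identifiable conductivities form a residual subset of $\Sigma$ for the $L^\infty$ norm.
\end{itemize}
\end{theorem}

Genericity is asked only of the true conductivity. The competitor $\tilde\gamma$ is an arbitrary element of $\Sigma$. The theorem makes no claim about the exceptional values of $s$.

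\begin{remark}[Number of boundary conditions]
The conditions $g_1,\dots,g_n$ alone do not identify $\gamma=\I$. Let $\Phi$ be a volume-preserving diffeomorphism of $X$ equal to the identity near $\partial X$. By the Piola identity its components solve \eqref{eq:cond} for $(D\Phi^TD\Phi)^{-1}$, and their power densities are $\delta_{ij}$. We do not decide whether $n+1$ conditions, the number used in the linearized problem of \cite{BGM}, suffice in Theorem \ref{thm:main}.
\end{remark}

\subsection{Past work and heuristics}

Write $[\nabla u]=[\nabla u_1|\dots|\nabla u_n]$ and $J=\gamma[\nabla u]$, and let $H=\{H_{ij}\}_{i,j\le n}=J^T[\nabla u]$. On the set $X_*=\{\det H>0\}$ we have
\begin{equation}\label{eq:alg}
[\nabla u]=J^{-T}H,\qquad \gamma=JH^{-1}J^T,
\end{equation}
and each additional gradient can be expanded as
\begin{equation}\label{eq:mu}
\nabla u_{n+k}=\sum_{i=1}^n\mu^k_i\nabla u_i,\qquad \mu^k=H^{-1}(H_{1,n+k},\dots,H_{n,n+k})^T .
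\end{equation}
Thus $\mu^k$ is known from the data. By Cramer's rule its entries are ratios of Jacobians. If everything is smooth, put $Z_k=[\nabla\mu_1^k|\dots|\nabla\mu_n^k]$. Taking the curl of \eqref{eq:mu}, and its divergence after multiplication by $\gamma$, one finds that $Y=J$ solves the linear system
\begin{equation}\label{eq:system}
Z_k:Y=0,\qquad HZ_k^TY\ \text{is symmetric},\qquad 1\le k\le l .
\end{equation}
This algebra is due to Monard and Bal \cite{MB}.

For measurable $\gamma$ the gradients cannot be differentiated, but their roughness may cancel in the ratios. For example, let $\gamma=\gamma(x_1)$ be scalar, and take $u_1=\int^{x_1}\gamma^{-1}$, $u_i=x_i$ for $2\le i\le n$, and $u_{n+1}=x_2u_1$. The Jacobian $\gamma^{-1}$ is merely measurable, while $\mu^1=(x_2,u_1,0,\dots,0)$ is Lipschitz.

Owhadi and Zhang \cite{OZ} proved a gain of this kind, namely $W^{2,p}$ regularity in harmonic coordinates, under a Cordes-type condition on those coordinates. We have no such condition, and $(u_1,\dots,u_n)$ need not be locally injective. Instead we adapt the excess used in homogenization \cite{AL,GNO} to sets on which $\gamma$ is nearly constant in the mean.

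\subsection{Regularity of ratios of Jacobians}

A measurable function $f$ has \emph{approximate gradient} $p$ at $x$ if, for each $\varepsilon>0$, the set $\{y:|f(y)-f(x)-p\cdot(y-x)|\le\varepsilon|y-x|\}$ has density one at $x$.

\begin{theorem}\label{thm:reg}
Let $\gamma\in\Sigma$, and let $l$ and the boundary conditions be arbitrary. Then each $\mu_i^k$ has an approximate gradient at almost every point of $X_*$. If $Z_k$ is formed from these approximate gradients, then $Y=J$ solves \eqref{eq:system} almost everywhere on $X_*$.
\end{theorem}

\subsection{Explicit inversion}

By Theorem \ref{thm:reg}, the following condition makes sense for every $\gamma\in\Sigma$. It can be checked on the data.

\begin{hypothesis}\label{hyp}
At almost every point of $X$, we have $\det H>0$ and the solutions $Y\in\R^{n\times n}$ of \eqref{eq:system} form a line.
\end{hypothesis}

No uniform lower bound is required, and the Jacobian may change sign.

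\begin{theorem}\label{thm:inv}
Let $\gamma\in\Sigma$ and $g_1,\dots,g_{n+l}$ satisfy Hypothesis \ref{hyp}.
\begin{itemize}
\item[(i)] The conductivity $\gamma$ is identifiable, and it is recovered as follows. Let $Y$ be any measurable, a.e.\ nonzero solution of \eqref{eq:system}. Then $u_1$ is the only $w\in H^1(X)$ that solves the linear problem
\begin{equation}\label{eq:transport}
\nabla w\wedge Y^{-T}He_1=0\quad\text{a.e. in }X,\qquad w|_{\partial X}=g_1 .
\end{equation}
If $Y$ is rescaled pointwise so that $Y^{-T}He_1=\nabla u_1$, then $\gamma=YH^{-1}Y^T$.
\item[(ii)] The map $d\HH_\gamma$ is injective on bounded symmetric matrix fields.
\item[(iii)] If $\gamma_j\in\Sigma_\Lambda$ for a fixed $\Lambda$ and $\HH(\gamma_j)\to\HH(\gamma)$ in the sense of distributions, then $\gamma_j$ $H$-converges to $\gamma$.
\end{itemize}
\end{theorem}

Part (iii) is a qualitative form of stability. We do not prove a modulus of continuity.

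\subsection{Validity of the hypothesis}

\begin{theorem}\label{thm:line}
Fix any boundary conditions. Let $\gamma^t=\gamma_0+t\gamma_1$, where $\gamma_0,\gamma_1$ are bounded real symmetric matrix fields, and let $T$ be the interval of real $t$ for which $\gamma^t\in\Sigma$. If Hypothesis \ref{hyp} holds for one $t\in T$, then it holds for all but countably many $t\in T$.
\end{theorem}

Analytic dependence on a parameter has been used before to remove degeneracy for regular coefficients. Alberti \cite{A15} varies the frequency. Kuchment and Steinhauer \cite{KS} vary the background to obtain generic linearized uniqueness for scalar conductivities. What is needed here is analytic dependence of $Z_k$, whose existence is itself the issue.

\begin{remark}[Arbitrary inclusions]
We shall see that $\I$ satisfies Hypothesis \ref{hyp} with the data \eqref{eq:bc}. Theorem \ref{thm:line} therefore applies to $\I+t\mathbf 1_\omega\gamma_1$ for any measurable set $\omega\subset X$. However irregular the geometry, the medium is identifiable for all but countably many contrasts $t\in T$.
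\end{remark}

\begin{remark}[Illumination from part of the boundary]
The polynomials \eqref{eq:bc} can be approximated in a small ball by harmonic functions whose traces are supported in a given open part of $\partial X$; see \cite{RS}. For $\gamma=\I$, the pointwise condition in Hypothesis \ref{hyp} is open and is expressed by the nonvanishing of real-analytic functions. For good approximations it holds at the center of the ball, hence almost everywhere. Theorem \ref{thm:main} then holds for these boundary conditions too, with the same proof.
\end{remark}

\subsection{Outline}

Section \ref{sec:reg} contains the main estimate, its version with a complex parameter, and the proof of Theorem \ref{thm:reg}. Theorem \ref{thm:inv} is proved in Section \ref{sec:inv}. Theorems \ref{thm:line} and \ref{thm:main} are proved in Section \ref{sec:gen}.

\section{Second derivatives in harmonic coordinates}\label{sec:reg}

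\subsection{Preliminaries}

Let $B_R=B(0,R)$, let $\M$ be the centered Hardy--Littlewood maximal operator, and put
\[
\|f\|_{x,s}=\Big(\frac1{|B(x,s)|}\int_{B(x,s)}|f|^2\Big)^{1/2}.
\]
Fix $\rho\in C_c^\infty(B_1)$ with $\rho\ge0$ and $\int\rho=1$, and write $f_s(x)=\int\rho(y)f(x-sy)\,dy$. For a vector field $m$ we set $(Dm)_{ij}=\partial_jm_i$.

A complex symmetric matrix $a$ is \emph{$\Lambda$-elliptic} if $|a|\le\Lambda$ and $\operatorname{Re}(\bar\xi\cdot a\xi)\ge\Lambda^{-1}|\xi|^2$ for all $\xi\in\C^n$. An equation with such coefficients is a real elliptic system. We use the following standard facts.

\begin{itemize}
\item[(F1)] (Meyers' estimate \cite[Ch.~V]{G}.) If $\gamma$ is $\Lambda$-elliptic and $\nabla\cdot(\gamma\nabla v)=0$ in $B(x,4s)$, then the $L^p$ mean of $\nabla v$ on $B(x,3s)$ is at most $C\|\nabla v\|_{x,4s}$. Here $p>2$ and $C$ depend only on $n,\Lambda$.
\item[(F2)] (\cite[Lemma V.3.1]{G}.) Suppose $f\ge0$ is bounded on $[\frac34,1]$ and $f(R)\le\frac12f(R')+A(R'-R)^{-\alpha}$ whenever $R<R'$. Then $f(R)\le C_\alpha A(1-R)^{-\alpha}$.
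\item[(F3)] (\cite[Ch.~6]{EG}.) An $H^1$ function has an approximate gradient a.e., equal to its weak gradient. Approximate gradients obey the chain rule. If $f=\tilde f$ on a measurable set and $\tilde f$ has an approximate gradient a.e.\ on it, then $f$ has the same approximate gradient a.e.\ on it.
\item[(F4)] Let $t\mapsto f^t\in L^2$ be holomorphic near the closure of a rectangle $\OO'\subset\C$, and let $\OO\Subset\OO'$. Cauchy's formula on $\partial\OO'$ gives representatives such that $t\mapsto f^t(x)$ is holomorphic in $\OO$ for a.e.\ $x$, and $\|\sup_{t\in\OO}|f^t|\,\|_{L^2}\le C\sup_{t\in\partial\OO'}\|f^t\|_{L^2}$.
\end{itemize}

\subsection{The main estimate}

\begin{proposition}\label{prop:key}
There are $\delta\in(0,\frac12)$ and $C$, depending only on $n$ and $\Lambda$, with the following property. Let $\gamma$ be a measurable $\Lambda$-elliptic field on $B_3$, and let $a$ be a constant $\Lambda$-elliptic matrix. Let $u,U_1,\dots,U_n\in H^1(B_3)$ solve $\nabla\cdot(\gamma\nabla\,\cdot)=0$, and put
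\[
[\nabla U]=[\nabla U_1|\dots|\nabla U_n],\qquad \phi=\mathbf 1_{B_3}\big(|\gamma-a|+|[\nabla U]-\I|\big).
\]
Let $E\subset\overline{B_{1/2}}$ be a nonempty compact set on which $\M(\phi^2)\le\delta^2$. Then there is $m\in H^1(B_{3/4};\C^n)$ with $\|m\|_{H^1}\le C\|\nabla u\|_{L^2(B_3)}$ such that, almost everywhere on $E$,
\begin{equation}\label{eq:jet}
\nabla u=[\nabla U]m,\qquad [\nabla U]Dm\ \text{is symmetric},\qquad \gamma:[\nabla U]Dm=0 .
\end{equation}
If $u$ and $U$ are bounded holomorphic $H^1$-valued functions of a parameter, and the assumptions hold for each value of the parameter with the same $E$ and $\Lambda$, then $m$ is holomorphic with values in $H^1$.
\end{proposition}

The idea is to average the quotient $[\nabla U]^{-1}\nabla u$ at a scale proportional to the distance from $E$. The averaged quotient nearly solves a div--curl system with constant coefficients, and the error is controlled by its own gradient.

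\begin{proof}
We shall choose a large $K\ge2$, then a small $\kappa\le1/(3K)$, and finally $\delta$, so that $\delta_1=(1+1/\kappa)^{n/2}\delta$ is as small as required. Until these choices are made, $C$ depends only on $n$ and $\Lambda$. For $0<\eta<\kappa$, put
\[
r(x)=\eta+\kappa\dist(x,E).
\]
On $B_1$ we have $Kr\le1$. If $s\ge r(x)$, then $B(x,s)$ lies in a ball of radius $(1+1/\kappa)s$ centered on $E$. Hence
\begin{equation}\label{eq:good}
\|\phi\|_{x,s}\le\delta_1\qquad(x\in B_1,\ s\ge r(x)).
\end{equation}
For $x\in B_1$, define
\begin{equation}\label{eq:defm}
G(x)=[\nabla U]_{r(x)}(x),\qquad m(x)=G(x)^{-1}(\nabla u)_{r(x)}(x).
\end{equation}
By \eqref{eq:good}, $|G-\I|\le C\delta_1\le\frac12$. The field $m$ is Lipschitz on $B_1$ because $r\ge\eta$. The maximal theorem gives $\|m\|_{L^2(B_1)}\le C\|\nabla u\|_{L^2(B_3)}$.

For $p\in\C^n$, the function $v^p=u-\sum_ip_iU_i$ is again a solution, and
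\begin{equation}\label{eq:shift}
G(x)\,(m(x)-p)=(\nabla v^p)_{r(x)}(x).
\end{equation}
We measure second derivatives by the normalized excess
\[
S(x,s)=s^{-1}\min_{p\in\C^n}\|\nabla v^p\|_{x,s}.
\]

\medskip\noindent\textbf{Step 1: an approximate div--curl system.}
Fix $x\in B_1$ at which $r$ is differentiable, and write $r=r(x)$. Let $p$ attain the minimum in $S(x,r)$. By \eqref{eq:shift}, $|m(x)-p|\le CrS(x,r)$. By \eqref{eq:good}, the solution $v=v^{m(x)}$ therefore satisfies
\[
\|\nabla v\|_{x,r}\le CrS(x,r).
\]
Differentiate the identity $G(y)(m(y)-m(x))=(\nabla v)_{r(y)}(y)$ at $y=x$. This gives
\begin{equation}\label{eq:Dm}
G(x)Dm(x)=A+\partial_s(\nabla v)_s(x)\big|_{s=r}\otimes\nabla r(x),\qquad A=D^2(v_r)(x),
\end{equation}
where the radius is held fixed in the definition of $A$. The matrix $A$ is symmetric. Both $A$ and the $s$-derivative are bounded by $Cr^{-1}\|\nabla v\|_{x,r}\le CS(x,r)$.

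Let $b$ be any constant symmetric matrix. Since $\nabla\cdot(\gamma\nabla v)=0$, we have $b:A=\nabla\cdot((b-\gamma)\nabla v)_r(x)$. By Cauchy--Schwarz,
\begin{equation}\label{eq:trace}
|b:A|\le C\|\gamma-b\|_{x,r}\,S(x,r).
\end{equation}
Take $b=a$. Since $|\nabla r|\le\kappa$, $|G-\I|\le C\delta_1$ and $S(x,r)\le K^{1+n/2}S(x,Kr)$, we obtain, a.e.\ in $B_1$,
\begin{equation}\label{eq:divcurl}
|Dm-Dm^T|+|a:Dm|\le C(\kappa+\delta_1)K^{1+n/2}\,S(x,Kr(x)).
\end{equation}

\medskip\noindent\textbf{Step 2: the excess is controlled by $Dm$.}
Let $Kr(x)\le s\le\frac12$ and $B(x,s)\subset B_1$. Let $p$ attain the minimum in $S(x,4s)$, and put
\[
v=v^p,\qquad N=\|\nabla v\|_{x,4s}=4sS(x,4s).
\]
Let $h$ solve $\nabla\cdot(a\nabla h)=0$ in $B(x,3s)$, with $h-v\in H_0^1(B(x,3s))$. By the energy estimate, (F1), H\"older's inequality and \eqref{eq:good}, there is $\theta=\theta(n,\Lambda)\in(0,1]$ such that
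\[
\|\nabla(v-h)\|_{x,3s}\le C\|(\gamma-a)\nabla v\|_{x,3s}\le C\delta_1^\theta N .
\]
Interior estimates for constant coefficients give $|D^2h|\le CN/s$ on $B(x,2s)$. For $y\in B(x,s)$ we have $r(y)\le r(x)+\kappa s\le2s/K$, and so
\begin{gather*}
|(\nabla h)_{r(y)}(y)-\nabla h(y)|\le CN/K,\\
|(\nabla v-\nabla h)_{r(y)}(y)|\le C\,\M\big(\mathbf 1_{B(x,3s)}\nabla(v-h)\big)(y).
\end{gather*}
Combining these bounds with \eqref{eq:shift}, $|G-\I|\le C\delta_1$ and the maximal theorem gives
\begin{equation}\label{eq:close}
\|m-p-\nabla v\|_{x,s}\le C\varepsilon N,\qquad \varepsilon=K^{-1}+\delta_1^\theta .
\end{equation}

Let $\bar m$ be the mean of $m$ on $B(x,s)$. Then $|\bar m-p|\le CN$ by \eqref{eq:close}, and
\[
\nabla v^{\bar m}=\big(\nabla v-(m-p)\big)+(m-\bar m)+(\I-[\nabla U])(\bar m-p).
\]
Hence $sS(x,s)\le\|m-\bar m\|_{x,s}+C\varepsilon N$. The Sobolev--Poincar\'e inequality with exponent $\nu=2n/(n+2)<2$ now yields
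\begin{equation}\label{eq:step}
S(x,s)\le C\Big(\frac1{|B(x,s)|}\int_{B(x,s)}|Dm|^\nu\Big)^{1/\nu}+\frac12S(x,4s),
\end{equation}
once $K$ is large and $\delta_1$ is small. We fix $K$ accordingly.

\medskip\noindent\textbf{Step 3: absorption.}
Let $\frac34\le R<R'\le1$, put $d=R'-R$, and let $x\in B_R$. Apply \eqref{eq:step} with $s=4^jKr(x)$, $j=0,1,\dots$, as long as $s\le d$. The first radius in this sequence that exceeds $d$ is at most $1$. At that radius, taking $p=0$ gives $S(x,s)\le Cd^{-1-n/2}\|\nabla u\|_{L^2(B_3)}$. Therefore
\[
S(x,Kr(x))\le C\,\big[\M(\mathbf 1_{B_{R'}}|Dm|^\nu)(x)\big]^{1/\nu}+Cd^{-1-n/2}\|\nabla u\|_{L^2(B_3)} .
\]
Since $2/\nu>1$, the maximal theorem gives
\begin{equation}\label{eq:SL2}
\|S(\cdot,Kr)\|_{L^2(B_R)}\le C\|Dm\|_{L^2(B_{R'})}+Cd^{-1-n/2}\|\nabla u\|_{L^2(B_3)} .
\end{equation}

For a compactly supported vector field $f\in H^1$, Plancherel's theorem and the bound $|\xi\cdot a\xi|\ge\Lambda^{-1}|\xi|^2$ for real $\xi$ give
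\[
\|Df\|_{L^2}\le C\big(\|Df-Df^T\|_{L^2}+\|a:Df\|_{L^2}\big).
\]
Put $R''=(R+R')/2$, and apply this to $f=\chi m$, where $\chi$ is a cutoff equal to one on $B_R$ and supported in $B_{R''}$. Use \eqref{eq:divcurl}, then \eqref{eq:SL2} for the radii $R''<R'$, and the $L^2$ bound for $m$. The result is
\[
\|Dm\|_{L^2(B_R)}\le C(\kappa+\delta_1)K^{1+n/2}\|Dm\|_{L^2(B_{R'})}+C_Kd^{-1-n/2}\|\nabla u\|_{L^2(B_3)} .
\]
Choose $\kappa$, and then $\delta$, so that the first coefficient is at most $\frac12$. From now on constants may depend on these choices. As $m$ is Lipschitz, (F2) applies and bounds $Dm$ in $L^2(B_{7/8})$. Together with \eqref{eq:SL2}, this gives
\begin{equation}\label{eq:uniform}
\|m\|_{H^1(B_{3/4})}+\|S(\cdot,r)\|_{L^2(B_{3/4})}\le C\|\nabla u\|_{L^2(B_3)},
\end{equation}
uniformly in $\eta$.

\medskip\noindent\textbf{Step 4: the limit $\eta\to0$.}
Now write $G_\eta,m_\eta$ for the fields \eqref{eq:defm}. Off $E$ they converge pointwise. On $E$ we have $r=\eta$, so $G_\eta\to[\nabla U]$ boundedly and $m_\eta\to[\nabla U]^{-1}\nabla u$, almost everywhere. By \eqref{eq:uniform}, $m_\eta$ converges weakly in $H^1(B_{3/4})$ to a field $m$. This field satisfies the required bound and the first identity in \eqref{eq:jet}. Moreover,
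\[
G_\eta Dm_\eta\rightharpoonup[\nabla U]Dm\quad\text{in }L^2(E).
\]

Almost everywhere on $E$ we have $\nabla r=0$. There $G_\eta Dm_\eta$ is symmetric by \eqref{eq:Dm}, and \eqref{eq:trace} with $b=\gamma(x)$ gives
\[
|\gamma(x):G_\eta(x)Dm_\eta(x)|\le C\|\gamma-\gamma(x)\|_{x,\eta}\,S(x,\eta).
\]
The first factor tends to zero boundedly a.e., by Lebesgue's differentiation theorem. The second is bounded in $L^2(E)$ by \eqref{eq:uniform}. The product tends to zero in $L^1(E)$, and the other two assertions in \eqref{eq:jet} follow.

Finally, suppose that $u$ and $U$ depend holomorphically on a parameter. The function $r$ does not depend on it, so $m_\eta(x)$ is holomorphic for each $x$. Since $m_\eta$ is uniformly bounded in $H^1$, it is holomorphic with values in $H^1$. By Vitali's theorem, so is its weak limit.
\end{proof}

\subsection{Analytic families and proof of Theorem \ref{thm:reg}}

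Let $\gamma^t=\gamma_0+t\gamma_1$ and $T$ be as in Theorem \ref{thm:line}, and let $T_0\subset T$ be a compact interval. For some $\Lambda$, the field $\gamma^t$ is $\Lambda$-elliptic for all $t$ in a complex neighborhood of $T_0$. By the Lax--Milgram theorem, the solutions $u_j^t$ are holomorphic there with values in $H^1(X)$. Fix open rectangles $\OO$ and $\OO'$ with $T_0\subset\OO\Subset\OO'$ and $\OO'$ relatively compact in that neighborhood.

\begin{lemma}\label{lem:cover}
Up to a null set, $X$ is a countable union of compact sets $E$ with the following property. On a ball containing $E$ there are fields $U^t$ and $m_j^t$, $1\le j\le n+l$, holomorphic in $t\in\OO$ with values in $H^1$. For each $t\in\OO$ and almost everywhere on $E$, the matrix $[\nabla U^t]$ is invertible and \eqref{eq:jet} holds for $(\gamma^t,U^t,u_j^t,m_j^t)$.
\end{lemma}

\begin{proof}
Let $x_0$ be a Lebesgue point of $\gamma_0$ and $\gamma_1$, and put $a^t=\gamma^t(x_0)$. For small $\varrho$, rescale $B(x_0,3\varrho)$ to $B_3$. Let $U_i^t$ be the solution in $B_3$ with boundary value $x_i$. The energy estimate gives
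\[
\|[\nabla U^t]-\I\|_{L^2(B_3)}\le C\|\gamma^t-a^t\|_{L^2(B_3)},
\]
and the right side tends to zero with $\varrho$, uniformly for $t\in\overline{\OO'}$. By (F4), the function
\[
\phi_*=\mathbf 1_{B_3}\sup_{t\in\OO}\big(|\gamma^t-a^t|+|[\nabla U^t]-\I|\big)
\]
tends to zero in $L^2$. The set $E=\{x\in\overline{B_{1/2}}:\M(\phi_*^2)(x)\le\delta^2\}$ is compact and independent of $t$. By the weak-type maximal inequality, it fills at least half of $B_{1/2}$ for all small $\varrho$. Proposition \ref{prop:key} provides the fields $m_j^t$, and scaling back gives a set with the stated property.

Among countable unions of sets with this property, choose one of maximal measure. If its complement in $X$ had positive measure, we could take $x_0$ to be a density point of that complement. The construction above would then enlarge the measure of the union, a contradiction.
\end{proof}

On one of these sets $E$, put $P^t=[m_1^t|\dots|m_n^t]$, so that $[\nabla u^t]=[\nabla U^t]P^t$. Fix a real $t\in T_0$ and drop it from the notation. Up to a null set, $E\cap X_*=E\cap\{\det P\ne0\}$, and on this set $\mu^k=P^{-1}m_{n+k}$. By (F3), $\mu^k$ has an approximate gradient a.e.\ on $E\cap X_*$, and
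\begin{equation}\label{eq:Z}
Z_k^T=P^{-1}\Big(Dm_{n+k}-\sum_{i=1}^n\mu_i^k\,Dm_i\Big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:reg}]
Take $\gamma_0=\gamma$ and $\gamma_1=0$. We have just shown that the approximate gradients exist. By \eqref{eq:Z},
\[
[\nabla u]Z_k^T=[\nabla U]Dm_{n+k}-\sum_{i=1}^n\mu_i^k\,[\nabla U]Dm_i .
\]
By \eqref{eq:jet}, this matrix is symmetric and its contraction with $\gamma$ vanishes. Hence $Z_k:J=\gamma:[\nabla u]Z_k^T=0$, and $HZ_k^TJ=J^T([\nabla u]Z_k^T)J$ is symmetric.
\end{proof}

The same formula controls the dependence on $t$. Shrink $\OO$, keeping $T_0$ inside it, and apply (F4) to $[\nabla U^t]$, $m_j^t$ and $Dm_j^t$. Define $\mu^{k,t}$ by $(P^t)^{-1}m_{n+k}^t$ and $Z_k^t$ by \eqref{eq:Z}, also for complex $t$.

\begin{lemma}\label{lem:mero}
For almost every $x\in E$, the quantities $P^t(x)$, $J^t(x)$ and $H_{ij}^t(x)$ are holomorphic in $t\in\OO$. If $\det P^t(x)\not\equiv0$, then $\mu^{k,t}(x)$ and $Z_k^t(x)$ are meromorphic, with poles only at zeros of $\det P^t(x)$, and $J^t(x)$ solves \eqref{eq:system} away from those zeros. For each $t\in T_0$, these functions agree a.e.\ with the corresponding objects for the conductivity $\gamma^t$.
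\end{lemma}

\begin{proof}
All these quantities are rational expressions in the holomorphic representatives, with powers of $\det P^t$ as denominators. Outside one null set, the identities \eqref{eq:jet} hold for a countable dense set of $t$, hence for all $t\in\OO$. The computation in the preceding proof then gives \eqref{eq:system}. The last assertion is \eqref{eq:Z}.
\end{proof}

\section{Explicit inversion}\label{sec:inv}

\subsection{A potential is determined by the direction of its gradient}

Under Hypothesis \ref{hyp}, the system \eqref{eq:system} determines $J$ up to a measurable scalar factor, which may change sign. In the smooth theory this factor is found by integrating a gradient equation. Approximate gradients cannot be integrated in that way, so we use the following lemma instead.

\begin{lemma}\label{lem:parallel}
Let $\gamma\in\Sigma$, and let $u\in H^1(X)$ solve $\nabla\cdot(\gamma\nabla u)=0$ with $\nabla u\ne0$ a.e. If $w\in H_0^1(X)$ and $\nabla w\wedge\nabla u=0$ a.e., then $w=0$.
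\end{lemma}

\begin{proof}
Extend $w$ by zero, and extend $u$ to an element of $H^1(\R^n)$. Put $f=w^2/(1+w^2)\in H^1\cap L^\infty$. Approximating $u$ by smooth functions, we see that the distributional curl of the $L^2$ field $f\nabla u$ is $\nabla f\wedge\nabla u$, which vanishes. Thus $f\nabla u=\nabla\psi$ for some $\psi\in H^1_{\rm loc}(\R^n)$.

The function $\psi$ is constant on the connected set $\R^n\setminus\overline X$. After subtracting this constant, $\psi\in H_0^1(X)$. Using it as a test function gives
\[
0=\int_X\gamma\nabla u\cdot\nabla\psi=\int_Xf\,\nabla u\cdot\gamma\nabla u .
\]
Hence $f=0$ a.e.
\end{proof}

\subsection{Proof of Theorem \ref{thm:inv}}

\noindent\textbf{Proof of (i).}
By Theorem \ref{thm:reg} and Hypothesis \ref{hyp}, $Y=\lambda J$ for a measurable scalar function $\lambda\ne0$. By \eqref{eq:alg},
\[
Y^{-T}He_1=\lambda^{-1}\nabla u_1\ne0\quad\text{a.e.}
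\]
So $u_1$ solves \eqref{eq:transport}. If $w$ is another solution, Lemma \ref{lem:parallel} applied to $w-u_1$ gives $w=u_1$. The normalization $Y^{-T}He_1=\nabla u_1$ means $\lambda=1$, and then $\gamma=YH^{-1}Y^T$ by \eqref{eq:alg}.

Both Hypothesis \ref{hyp} and this procedure involve only $\HH(\gamma)$ and $g_1$. Any $\tilde\gamma\in\Sigma$ with the same data therefore satisfies the hypothesis and is recovered by the same procedure. Hence $\tilde\gamma=\gamma$.

\medskip\noindent\textbf{Proof of (ii).}
Suppose $d\HH_\gamma(\gamma_1)=0$. Apply Lemmas \ref{lem:cover} and \ref{lem:mero} to $\gamma+t\gamma_1$ near $t=0$, and let a dot denote $\partial_t|_{t=0}$. By assumption $\dot H_{ij}=0$ for $i\le n$ and $j\le n+l$. Hence $\dot\mu^k=0$ a.e., by \eqref{eq:mu}.

We claim that $\dot Z_k=0$ a.e. On one of the sets $E$, write $\mu^{k,t}=\Theta(\mathbf m^t)$. Here $\mathbf m^t=(m_1^t,\dots,m_n^t,m_{n+k}^t)$, and $\Theta$ is smooth where the first $n$ vectors are independent. Both $\mathbf m$ and $\dot{\mathbf m}$ belong to $H^1$. By (F3), the approximate derivative of $\dot\mu^k=\Theta'(\mathbf m)\dot{\mathbf m}$ is
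\[
\Theta''(\mathbf m)(D\mathbf m,\dot{\mathbf m})+\Theta'(\mathbf m)D\dot{\mathbf m}
=\partial_t\big(\Theta'(\mathbf m^t)D\mathbf m^t\big)\big|_{t=0}=\dot Z_k^T .
\]
Since $\dot\mu^k=0$ a.e., the claim follows.

Differentiating \eqref{eq:system} in $t$ now shows that $\dot J$ solves the same system as $J$. So $\dot J=\lambda J$ for a scalar function $\lambda$. Differentiating \eqref{eq:alg} gives
\[
\nabla\dot u_1=-\lambda\nabla u_1,\qquad \gamma_1=2\lambda\gamma .
\]
Since $\dot u_1\in H_0^1(X)$, Lemma \ref{lem:parallel} gives $\dot u_1=0$. Thus $\lambda=0$ and $\gamma_1=0$.

\medskip\noindent\textbf{Proof of (iii).}
We use the following facts about $H$-convergence; see \cite{T}. It makes $\Sigma_\Lambda$ a compact metrizable space, and it is implied by uniform convergence. Along an $H$-convergent sequence, the solutions with fixed Dirichlet data converge weakly in $H^1$ and their currents converge weakly in $L^2$. By the div--curl lemma, their power densities then converge in distributions.

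Every $H$-limit point of $(\gamma_j)$ therefore has the data $\HH(\gamma)$, and equals $\gamma$ by (i). Compactness gives convergence of the whole sequence. \qed

\section{Genericity}\label{sec:gen}

\subsection{Proof of Theorem \ref{thm:line}}

Suppose that Hypothesis \ref{hyp} holds at $t_0\in T$. Since $T$ is a countable union of compact intervals $T_0\ni t_0$, it suffices to treat one such interval and one of the sets $E$ of Lemma \ref{lem:cover}. For $t\in T_0$, let $F_t\subset E$ be the measurable set on which the pointwise condition of Hypothesis \ref{hyp} fails, computed with the representatives of Lemma \ref{lem:mero}. We must show that $|F_t|=0$ for all but countably many $t$.

Where $\det P^t(x)\ne0$, the system \eqref{eq:system} has the nonzero solution $J^t(x)$. Its solutions thus form a line exactly when its matrix has a nonzero minor of order $n^2-1$. For almost every $x\in E$, both $\det P^t(x)$ and one such minor are nonzero at $t_0$. By Lemma \ref{lem:mero}, these are meromorphic functions on the connected set $\OO$, so they have finitely many zeros in $T_0$. Hence
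\begin{equation}\label{eq:finite}
\text{almost every }x\in E\text{ belongs to only finitely many }F_t,\quad t\in T_0 .
\end{equation}

Suppose that uncountably many $F_t$ had positive measure. Then there would be $\varepsilon>0$ and distinct $t_1,t_2,\dots$ with $|F_{t_j}|\ge\varepsilon$. Since $|E|<\infty$, the set $\bigcap_N\bigcup_{j\ge N}F_{t_j}$ would have measure at least $\varepsilon$. This contradicts \eqref{eq:finite}. \qed

\subsection{Proof of Theorem \ref{thm:main}}

We first check Hypothesis \ref{hyp} for $\gamma=\I$. The polynomials \eqref{eq:bc} are harmonic, so $H=\I$, $\mu^k=Q_kx$ and $Z_k=Q_k$. Write $Q_1=\diag(q_i)$ and $Q_2=\diag(\beta_iq_i)$. The $q_i$ are nonzero, and the $\beta_i$ are the distinct numbers $1,\dots,n-2,-\binom{n-1}2,0$.

Let $Y$ solve \eqref{eq:system}. The symmetry of $Q_1Y$ and $Q_2Y$ gives
\[
q_iY_{ij}=q_jY_{ji},\qquad \beta_iq_iY_{ij}=\beta_jq_jY_{ji},
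\]
so $Y$ is diagonal. If $n=3$, then $Q_1$ and $Q_2$ span the traceless diagonal matrices, and $Q_1:Y=Q_2:Y=0$ forces $Y\in\R\I$. If $n\ge4$, the symmetry of $Q_3Y$ gives $Y_{ii}=Y_{i+1,i+1}$ for each $i<n$, and again $Y\in\R\I$. So the hypothesis holds.

\medskip\noindent\textbf{Proof of (i).}
Let $\gamma\in\Sigma$. By Theorem \ref{thm:line}, Hypothesis \ref{hyp} holds for $\I+t(\gamma-\I)$ for all but countably many $t\in(0,1)$. The hypothesis is unaffected when the conductivity is multiplied by a positive constant, and
\[
\gamma+s\I=(1+s)\big(\I+t(\gamma-\I)\big),\qquad t=\frac1{1+s}.
\]
Theorem \ref{thm:inv} now gives (i).

\medskip\noindent\textbf{Proof of (ii).}
For integers $\Lambda,k\ge1$, let $d_\Lambda$ be a metric for $H$-convergence on $\Sigma_\Lambda$, and put
\[
\mathcal N_{\Lambda,k}=\big\{\gamma\in\Sigma_\Lambda:\ \HH(\tilde\gamma)=\HH(\gamma)\text{ for some }\tilde\gamma\in\Sigma_\Lambda\text{ with }d_\Lambda(\gamma,\tilde\gamma)\ge1/k\big\}.
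\]
The union of these sets is the set of conductivities that are not identifiable. Each $\mathcal N_{\Lambda,k}$ is closed in $L^\infty$, by the compactness and continuity properties recalled in the proof of Theorem \ref{thm:inv}(iii). Each has empty interior, because (i) shows that identifiable conductivities are dense. Their union is therefore meager. \qed

\end{document}
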